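\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\pa}{\partial}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Homology manifolds as fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Smith theory, the fixed set of a homeomorphism of prime period $p$ of a
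manifold is a mod $p$ homology manifold. For odd $p$ we use signatures to find a
further restriction, with no tameness assumption on the action or the fixed set.

First, we prove that in an oriented topological manifold the mod $p$ fundamental
class of each component of the fixed set is the reduction of an integral
Borel--Moore class.

Second, we construct a $3$-dimensional mod $p$ homology manifold, with the mod $p$
cohomology of $S^3$, no open subset of which has such a class.

Consequently, in each dimension $\geq 3$ there is an acyclic mod $p$ homology
manifold which is not a fixed set in any manifold. The stable converse to Smith's
theorem proposed as a problem by Quinn is therefore false for every odd prime.
\end{abstract}

\maketitle

\section*{Contents}
\begin{itemize}
\item[~] Introduction
\item[1.] Signatures without transversality
\item[2.] The $\rho$-invariant of a free action
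\item[3.] The integral fundamental class of a fixed set
\item[4.] Controlled equivalences of degree $q$
\item[5.] Homology manifolds which are not fixed sets
\item[~] References
\end{itemize}

\section*{Introduction}

Fixed point sets of group actions are among the oldest sources of homology
manifolds, and one would like to know which homology manifolds arise in this way.
A periodic homeomorphism need not be locally linear, its fixed set need not be an
$ANR$, and equivariant transversality is not available. Johnston and Ranicki
\cite{JR} showed that transversality for $ANR$ homology manifolds is obstructed
by Quinn's resolution obstruction \cite{Q1}, an integral top-dimensional class
which acts as the signature of an inverse image that need not exist. We construct
an equivariant class of this kind on an arbitrary fixed set, and show that it
cannot vanish.

\medskip

Throughout, $p$ is an odd prime, $G$ is a cyclic group of order $p$ with
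generator $g$, and $\zeta=e^{2\pi i/p}$. Manifolds are topological and second
countable, actions are merely continuous, and cohomology is sheaf cohomology. We
begin by recalling what Smith theory provides.

\medskip

\noindent{\bf Definition}
A {\it mod $p$ homology $m$-manifold} is a locally compact, separable, metrizable,
finite-dimensional space $X$ in which every point has an open neighborhood $U$
and a line ${\mathcal O}\subset H^m_c(U;\F_p)$ with the following property.
For $V\subset U$ open and $x \in V$ there is an open set $W$ with
$x\in W\subset V$ such that the image of $H^*_c(W;\F_p)\to H^*_c(V;\F_p)$ is
carried isomorphically onto $\mathcal O$.

\medskip

These are the cohomology manifolds of Borel \cite{Bo}. Such a space has
$H^i_c(X;\F_p)=0$ for $i>m$. If it is connected then $H^m_c(X;\F_p)$ has
dimension at most $1$. When the dimension is $1$ the space is {\it orientable},
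and a generator
$$[X]\in H_m^{BM}(X;\F_p)~=~\Hom(H^m_c(X;\F_p),\F_p)$$
is a {\it fundamental class}.

\medskip

\noindent{\bf Theorem} (Smith \cite{Sm}; see \cite{Bo}, Chapter V, and \cite{Br})\\
{\it Let $G$ act on an $n$-manifold $Y$. Each component $F$ of the fixed set is
open in the fixed set, and is a mod $p$ homology $m$-manifold with $n-m$ even. If
$Y$ is orientable then so is $F$. If $Y$ is mod $p$ acyclic then so is the fixed set.}

\medskip

Jones \cite{Jn} proved that in the $PL$ category this theorem comes close to
having a converse. Quinn (\cite{Q3}, \S4) expected better results for
topological actions. He singled out fixed sets which are not $ANR$s as the case
most likely to have strong applications, and proposed the following stable test.

\medskip

\noindent{\bf Problem} (Quinn \cite{Q3}, 4.2)\\
{\it Let $X$ be a mod $p$ acyclic, mod $p$ homology manifold, not necessarily an
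$ANR$, properly embedded in $\R^n$ with even codimension. Is $X\times\{0\}$ the
fixed set of an action of $G$ on $\R^{n+2k}$ for some $k$\,?}

\medskip

Our first main result is a restriction on fixed sets which is invisible to mod
$p$ cohomology. It is proved in Chapter 3.

\begin{theorem}\label{A}
Let $G$ act on an orientable manifold, and let $F$ be a component of the fixed
set, a mod $p$ homology $m$-manifold. There is a homomorphism
$$\nu~:~H^m_c(F;\Z)\to\Z\qquad\text{with}\qquad
\nu(x)\equiv\langle x,[F]\rangle \pmod p~.$$
Equivalently, $[F]$ is the reduction of a class in $H^{BM}_m(F;\Z)$.
\end{theorem}

The fixed set need not be an integral or a rational homology manifold.
Nevertheless the theorem constrains it at the primes other than $p$.

\begin{cor}\label{full}
Let $F$ be a compact component of the fixed set of an action of $G$ on a
manifold, and suppose that its covering dimension equals its dimension $m$ as a
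mod $p$ homology manifold. Then $F$ has cohomological dimension $m$ for every
non-zero coefficient group. In particular $\dim(F\times Z)=m+\dim Z$ for all
compacta $Z$.
\end{cor}

Our second main result shows that the restriction is a real one. It is proved in
Chapters 4 and 5.

\begin{theorem}\label{B}
Let $q$ be a prime divisor of $p^2+p+1$. There is a compact mod $p$ homology
$3$-manifold $X$ of covering dimension $3$, with $H^*(X;\F_p)\cong H^*(S^3;\F_p)$,
such that $H^3_c(U;\Z)$ is $q$-divisible for every open $U\subset X$.
\end{theorem}

Together the two theorems give a negative answer to Quinn's problem.

\begin{cor}\label{C}
For every odd prime $p$ and every $m\geq3$ there is a mod $p$ acyclic, mod $p$
homology $m$-manifold, properly embedded in $\R^{m+4}$, no non-empty open subset
of which is homeomorphic to an open subset of the fixed set of an action of $G$
on a manifold.
\end{cor}

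In dimensions $\leq2$ mod $p$ homology manifolds are manifolds, so the range
$m\geq3$ cannot be enlarged.

\medskip

Here is the idea of Theorem \ref{A}. Given a proper map $F\to\R^m$, extend it to
a neighborhood of $F$. If there were transversality, a point inverse would be a
$G$-manifold, and its fixed points would contribute an algebraic number to its
$G$-signature. We define this number without transversality. It is additive in
the map and has bounded denominator. It also has a pole at $\zeta-1$, whose
leading coefficient is the mod $p$ degree of the map.

Several ingredients are classical. The signature of a two-ended manifold is due
to Novikov \cite{No}. Reducing higher codimension to codimension one by means of
the flat Hermitian bundles of Meyer \cite{Me} and Lusztig \cite{Lu} is the device
in Gromov's proof \cite{Gr} of the topological invariance of the rational
Pontrjagin classes. The pole is the one which excludes a single fixed point for
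smooth actions (Atiyah and Bott \cite{AB}; see also Conner and Floyd \cite{CF}).

The space of Theorem \ref{B} is a limit of ever finer controlled equivalences, as
in Bryant, Ferry, Mio and Weinberger \cite{BFMW}. The difference is that our maps
are only mod $p$ equivalences, and have degree $q$. They are made by an explicit
$3$-dimensional form of the homology surgery of Cappell and Shaneson \cite{CS},
using clasps in the manner of Levine \cite{Le}. No surgery theorem for homology
manifolds is used, so the difficulty with $TOP$ reductions found by Hebestreit,
Land, Weiss and Winges \cite{HLWW} does not arise.

\medskip

We do not prove that the Smith conditions together with Theorem \ref{A} are
sufficient for a space to be a fixed set. The method says nothing about $p=2$.
The conclusion of Theorem \ref{A} is automatic for a compact $ANR$ with the mod
$p$ homology of a sphere, so it gives no obstruction in that case.

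\section{Signatures without transversality}

In Chapters 1--3 manifolds are oriented and actions preserve orientation.
Topological transversality (\cite{KS}, \cite{Q2}) will be applied only to orbit
manifolds of free actions. We write $\Omega_*(BG)$ for the bordism groups of
closed free $G$-manifolds. They are finitely generated, and
$\Omega_*(BG)\otimes\Q=\Omega_*(\text{pt.})\otimes\Q$ vanishes in odd degrees.

\medskip

Let $V$ be a complex $G$-module with an invariant Hermitian form of finite rank,
that is, with radical of finite codimension. Its $G$-signature $\sign(V)$ lies in
the representation ring $R(G)$. We denote the value of the character at $g$ by
$\sign_g(V)\in\Z[\zeta]$.

\begin{lemma}\label{lin}
If $S\subset V$ is a submodule and $S^\perp$ is isotropic then
$\sign(S)=\sign(V)$.
\end{lemma}

\begin{proof}
Divide by the radical of $V$. Then $S^\perp\subset S^{\perp\perp}=S$, and $V$ is
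the orthogonal sum of $S/S^\perp$ and a hyperbolic form.
\end{proof}

Let $U$ be a $(2j+1)$-dimensional $G$-manifold without boundary. Let $E$ be a
flat complex vector bundle over $U$, pulled back from $U/G$, with a flat
nondegenerate Hermitian form which may be indefinite.

\begin{definition}
A {\it cut} of $U$ is a compact invariant set $A$ together with a decomposition
of $U\backslash A$ into disjoint invariant open sets $U_-,U_+$.
\end{definition}

The closed sets $A_\pm=A\cup U_\pm$ give a Mayer--Vietoris sequence
$$H^r_c(A_-)\oplus H^r_c(A_+)\to H^r(A)\stackrel{\Delta}{\to}H^{r+1}_c(U)$$
with coefficients in $E$ or in $\C$. Using the form on $E$ in the cup product,
define a Hermitian form on $H^j(A;E)$ by
$$b(x,y)~=~i^j\langle\Delta(x\cup\overline y),[U]\rangle~.$$
Its pullback to $H^j(U;E)$ is
\begin{equation}\label{form}
(x,y)\mapsto i^j\langle u\cup x\cup\overline y,[U]\rangle~,\qquad
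u=\Delta(1)\in H^1_c(U)~.
\end{equation}
The pullback has finite rank, since $U$ is an $ANR$ and so the inclusion of $A$
factors through a finite complex. Let $\sign(U,A)$ be its $G$-signature. The form
(\ref{form}) does not change if $A$ is enlarged to a compact invariant set $A'$
and $U_\pm$ is replaced by $U_\pm\backslash A'$.

\begin{lemma}\label{shrink}
If $U'\subset U$ is an invariant open neighborhood of $A$ then
$\sign(U',A)=\sign(U,A)$.
\end{lemma}

\begin{proof}
The inclusion factors as $U'\subset U'\cup U_+\subset U$, and each step changes
only one side of the cut. By symmetry we may assume that $U_+\subset U'$. The
form $b$ is the same for $U$ and $U'$. Let $S$ be the image of $H^j(U;E)$ in
$H^j(U';E)$. By Lemma \ref{lin} it suffices to show that $S^\perp$ is isotropic.

Let $y\in S^\perp$. Then $\Delta(y|_A)\in H^{j+1}_c(U;E)$ pairs trivially with
$H^j(U;E)$, so it vanishes by Poincar\'e duality. Thus $y|_A=a_-+a_+$, where
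$a_\pm$ is the restriction of a compactly supported class on $A_\pm$. Write
$y'|_A=a'_-+a'_+$ in the same way for a second element $y'\in S^\perp$.

By exactness, $b$ vanishes on two classes which both extend over $A_+$, or both
over $A_-$, provided one of the extensions has compact support. The classes
$y|_A$ and $y'|_A$ extend over $A_+\subset U'$. Hence
$$b(y|_A,y'|_A)~=~b(y|_A-a_+,\,y'|_A-a'_+)~=~b(a_-,a'_-)~=~0~.\qedhere$$
\end{proof}

Fix an even integer $m\geq2$. A closed surface of genus $\geq2$ carries a flat
Hermitian bundle with non-zero twisted signature (\cite{Me}, \cite{Lu}). Let $B$
be a product of $m/2$ such surfaces, and let $E$ be the external tensor product
of the bundles. Then
$$\sign(B;E)~\neq~0~.$$
Fix a smooth orientation-preserving embedding $\iota:B\times\R\to\R^{m+1}$ with
bounded image. One exists by induction: if $B'\times\R$ embeds in $\R^{m-1}$ and
$\Sigma$ is a surface, then
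$B'\times\Sigma\times\R\subset B'\times\R\times\R^2\subset\R^{m+1}$.

Let $W$ be an odd-dimensional $G$-manifold without boundary, and let
$\Psi:W\to\R^{m+1}$ be a proper invariant map. The inverse image $U$ of
$\iota(B\times\R)$ is cut by the inverse image $A$ of $\iota(B\times0)$, and $E$
pulls back to $U$. Put $s(W,\Psi,\iota)=\sign(U,A)$.

\begin{lemma}\label{translate}
The element $s(W,\Psi,\iota)\in R(G)$ is unchanged when $\iota$ is composed with
a translation of $\R^{m+1}$.
\end{lemma}

\begin{proof}
It is enough to treat the translation by a short vector $v$. Then
$$v+\iota(B\times0)\subset\iota(B\times(-1,1))~,\qquad
\iota(B\times[-2,2])\subset v+\iota(B\times\R)~.$$
Enlarge both cuts to $\Psi^{-1}\iota(B\times[-1,1])$, and use Lemma \ref{shrink}
to pass to $\Psi^{-1}\iota(B\times(-2,2))$. There the two cuts agree. The two
flat Hermitian bundles are isomorphic, because the two projections from
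$\iota(B\times(-2,2))$ to $B$ are homotopic.
\end{proof}

\begin{definition}
A {\it $G$-manifold over $\R^m$} is a $G$-manifold $Z$ with a proper invariant
map $\Phi:Z\to\R^m$. If $Z$ has even dimension and no boundary, put
$$\sigma(Z)~=~s(Z\times\R,\Phi\times1,\iota)\in R(G)~,$$
and let $\sigma_g(Z)\in\Z[\zeta]$ be its value at $g$.
\end{definition}

Bordisms over $\R^m$ are also required to be proper. By transversality, a free
$G$-manifold over $\R^m$ without boundary is freely bordant over $\R^m$ to
$N\times\R^m$, where $N$ is a transverse inverse image of a point. We write $TP$
for the disjoint union of $T$ copies of $P$.

\begin{prop}\label{sigma}
{\rm (i)} The invariant $\sigma$ is additive, and vanishes on boundaries over
$\R^m$.\\
{\rm (ii)} If the action on $Z$ is free then $\sigma_g(Z)=0$.\\
{\rm (iii)} Let $P$ be a $G$-manifold over $\R^m$ of dimension $m+2k$, with
$\pa P=N\times\R^m$ mapped by projection. Let $Z_0$ be a compact $G$-manifold
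with $\pa Z_0=-TN$. Then
$$\sigma\big(TP\cup(Z_0\times\R^m)\big)~\equiv~c\cdot\sign(Z_0)
\pmod{T\cdot R(G)}~,$$
where $c=\pm\sign(B;E)$ and the sign depends only on $m$ and $k$.
\end{prop}

\begin{proof}
(i) Additivity is clear. If $Z=\pa W$, attach $Z\times[0,\infty)$ to $W$. Map the
result to $\R^m\times\R$, using the collar coordinate, extended by $0$ on $W$, as
the last component. This map is proper. Over the open upper half-space it agrees
with $\Phi\times1$, and it misses the open lower half-space. Translate $\iota$
into each half-space in turn and apply Lemma \ref{translate}.

(ii) A non-zero multiple of $Z$ is bordant over $\R^m$ to a manifold
$G\times N'\times\R^m$. For this manifold $\sigma$ is a multiple of the regular
representation.

(iii) The manifold $U$ is the union of two closed pieces $U_1,U_2$ along their
common boundary $D=TN\times B\times\R$. Here $U_1$ consists of $T$ copies of one
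manifold, and $U_2=Z_0\times B\times\R$. Let $V_r$ be the image of
$H^j(U_r,D;E)$ in $H^j(U;E)$. Then $V_1\perp V_2$ for the form (\ref{form}).

Suppose that $y$ is orthogonal to $V_1+V_2$. By Lefschetz duality $u\cup y$
restricts to zero in $H^{j+1}_c(U_r;E)$ for $r=1,2$. So it is the
Mayer--Vietoris coboundary of a class in
$$H^j_c(D;E)~=~u\cup H^{j-1}(D;E)~.$$
It follows that $u\cup y=u\cup y_0$, where $y_0$ is the Mayer--Vietoris
coboundary of a class in $H^{j-1}(D;E)$. Now $y_0\in V_1\cap V_2$, and $y-y_0$
lies in the radical. Since $V_1\cap V_2$ is isotropic, so is $(V_1+V_2)^\perp$.

By Lemma \ref{lin} the required signature is $\sign(V_1)+\sign(V_2)$. The first
term is divisible by $T$. The second is $\pm\sign(B;E)\sign(Z_0)$, by the
K\"unneth formula.
\end{proof}

\section{The $\rho$-invariant of a free action}

Let $N$ be a closed free $G$-manifold of dimension $2k-1$. Since
$\Omega_{2k-1}(BG)$ is finite, $TN=\pa Z$ for some $T\geq1$ and some compact free
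$G$-manifold $Z$. The number
$$\rho(N)~=~\frac1T\,\sign_g(Z)\in\Q(\zeta)$$
is independent of the choices (Wall \cite{Wa}, 14B).

The ring $\Z_{(p)}[\zeta]$ is a discrete valuation ring with uniformizer
$\zeta-1$ and residue field $\F_p$. Fix a generator $w\in H^{2k-1}(BG;\F_p)$. The
following congruence is familiar for lens spaces. We need it for all free
topological actions.

\begin{prop}\label{pole}
The number $(\zeta-1)^k\rho(N)$ lies in $\Z_{(p)}[\zeta]$. Its residue in $\F_p$
is $u_k\langle w,[N/G]\rangle$, for a unit $u_k$ independent of $N$.
\end{prop}

\begin{proof}
Let $\LL^\bullet$ be the connective symmetric $L$-spectrum of $\Z$. We use the
following facts from Ranicki \cite{Ra} (Chapters 12, 13, 16).
\begin{itemize}
\item[(a)] The group $H_r(BG;\LL^\bullet)$ is the cobordism group of cycles of
symmetric Poincar\'e ads, indexed by the dual cells of a triangulation. Cycles
and their cobordisms assemble to Poincar\'e complexes and pairs over $\Z[G]$.
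\item[(b)] By dual transversality, a manifold or bordism mapped to $BG$
determines a cycle or cobordism, whose assembly is the chain complex of its
$G$-cover. The edge map to $H_r(BG;\Z)$ sends the class of a closed manifold to
its fundamental class.
\end{itemize}
The $G$-signature is additive under the union of Poincar\'e pairs along their
boundaries. Its value at $g$ vanishes on the assembly of a $2k$-dimensional
cycle, because $H_{2k}(BG;\LL^\bullet)\otimes\Q$ comes from a point. The group
$H_{2k-1}(BG;\LL^\bullet)$ is finite. So the formula for $\rho$ makes sense for
$(2k-1)$-dimensional cycles, and a cobordism changes its value by an element of
$\Z[\zeta]$. We obtain a homomorphism
$$H_{2k-1}(BG;\LL^\bullet)\to\Q(\zeta)/\Z[\zeta]$$
which sends the class of $N/G$ to $\rho(N)$.

Localized at $p$, the homotopy groups of $\LL^\bullet$ are copies of $\Z_{(p)}$
in the degrees $4r\geq0$, generated by the classes of $(\C P^2)^r$. Let $g$ act
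on $\C^l$ by $\zeta$, and put
$$N_r~=~S(\C^{k-2r})\times(\C P^2)^r\qquad(0\leq2r<k)~.$$
The class of $N_r/G$ represents a generator of the term
$H_{2k-1-4r}(BG;\Z_{(p)})$ of the Atiyah--Hirzebruch spectral sequence. These are
all the non-zero $p$-local terms of total degree $2k-1$. Modulo torsion prime to
$p$, the class of $N/G$ is therefore $\sum_r a_r[N_r/G]$ with $a_r\in\Z$. The
edge map shows that $a_0$ is congruent mod $p$ to a fixed unit times
$\langle w,[N/G]\rangle$.

By the $G$-signature theorem for smooth actions \cite{AS},
$$\rho(N_r)~=~\pm\Big(\frac{\zeta+1}{\zeta-1}\Big)^{k-2r}~.$$
Since $\rho(N)\equiv\sum_r a_r\rho(N_r)$ modulo $\Z_{(p)}[\zeta]$, the number
$(\zeta-1)^k\rho(N)$ is $p$-integral, with residue $\pm2^ka_0$.
\end{proof}

\section{The integral fundamental class of a fixed set}

Let $Y$ be an $n$-dimensional $G$-manifold without boundary, and let $F$ be the
component in Theorem \ref{A}. Deleting the other components of the fixed set, we
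may assume that $F=Y^G$.

We may also replace $(Y,F)$ by $(Y\times\R^s\times\C^l,F\times\R^s)$, where $g$
acts trivially on $\R^s$ and by $\zeta$ on $\C^l$. This only shifts the degrees
in $H^*_c(F)$. Choosing first $s$ and then $l$, we arrange the following.
\begin{itemize}
\item[(a)] The integer $m$ is even, $F=F_0\times\R^s$ with $s\geq2$, and the
covering dimension of $F$ is at most $2m-2$.
\item[(b)] We have $n=m+2k$, where $k$ exceeds the $(\zeta-1)$-adic valuation of
$\sign(B;E)$.
\end{itemize}
Let $F^+$ be the one-point compactification. By (a), the set $\pi^m(F^+)$ of
based homotopy classes of maps to $S^m=(\R^m)^+$ is a stable cohomotopy group,
with addition given by a coordinate of $\R^s$. Fix $T\geq1$ annihilating
$\Omega_{2k-1}(BG)$.

\medskip

A based map $\varphi:F^+\to S^m$ restricts to a proper map from the open set
$O=\varphi^{-1}(\R^m)$ to $\R^m$. The $G$-manifold
$Y_O=Y\backslash(F\backslash O)$ has fixed set $O$.

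\begin{definition}
A {\it thickening} of $\varphi$ is a closed invariant neighborhood $P$ of $O$ in
$Y_O$, which is a codimension $0$ submanifold with bicollared boundary, together
with a proper invariant map $\Phi:P\to\R^m$ extending $\varphi$. A {\it cap} for
$P$ is a free $G$-manifold $Z$ over $\R^m$ with $\pa Z=-T\pa P$.
\end{definition}

Thickenings exist. Extend $\varphi|_O$ over $Y_O$ by Tietze's theorem, and
average over $G$. By local compactness the extension is proper on some closed
invariant neighborhood of $O$. Choose an invariant function which is $0$ on $O$
and $2$ outside this neighborhood, make it transverse to $1$ on
$(Y_O\backslash O)/G$, and take the sublevel set.

Caps also exist. The action on $\pa P$ is free, so $\pa P$ is freely bordant over
$\R^m$ to $N\times\R^m$, for a closed free $G$-manifold $N$ of dimension $2k-1$.
We call $N$ a {\it link} of $\varphi$. Choose a compact free $G$-manifold $Z_0$
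with $\pa Z_0=-TN$. Then $T$ copies of the bordism, together with
$Z_0\times\R^m$, form a cap.

\begin{prop}\label{lambda}
The formula
$$\lambda(\varphi)~=~\frac1T\,\sigma_g(TP\cup Z)$$
defines a homomorphism $\lambda:\pi^m(F^+)\to\frac1T\Z[\zeta]$. If $N$ is a link
of $\varphi$ then
$$\lambda(\varphi)~\equiv~-c\,\rho(N)\pmod{\Z[\zeta]}~.$$
\end{prop}

\begin{proof}
Let $(P,Z)$ and $(P',Z')$ be choices for homotopic maps. Apply the construction
of a thickening to the homotopy, in $Y\times[0,1]$ and relative to the ends. The
result is a $G$-manifold $Q$ over $\R^m$ with $\pa Q=P\cup Q_0\cup-P'$, where the
action on $Q_0$ is free. Attach $Z\times[0,1]$ and $Z'\times[0,1]$ to $TQ$ along
collars of the two ends of $TQ_0$. This gives a bordism over $\R^m$ from
$(TP\cup Z)\sqcup-(TP'\cup Z')$ to the free $G$-manifold obtained by gluing $Z$
and $Z'$ to $TQ_0$. By Proposition \ref{sigma} (i) and (ii), $\lambda$ is well
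defined.

Two classes can be represented by maps supported in disjoint half-spaces of the
$\R^s$ factor. The disjoint union of thickenings of these maps is a thickening of
their sum. Thus $\lambda$ is additive.

For the congruence, use the cap constructed above and apply Proposition
\ref{sigma} (iii), regarding the bordism from $\pa P$ to $N\times\R^m$ as part of
$P$.
\end{proof}

Let $h:\pi^m(F^+)\to H^m_c(F;\Z)$ be the Hurewicz map. Smith theory identifies
the leading coefficient of $\lambda$, as follows.

\begin{lemma}\label{link}
There is a fundamental class $[F]$ such that
$$\langle w,[N/G]\rangle~=~\langle h(\varphi),[F]\rangle\in\F_p$$
for every $\varphi$ and every link $N$ of $\varphi$.
\end{lemma}

\begin{proof}
Use $\F_p$ coefficients, and write $H^*_{c,G}$ for Borel equivariant cohomology
with compact supports. Consider the connecting map
$$\delta~:~H^{n-1}_{c,G}(F)=\bigoplus_iH^i_c(F)\otimes H^{n-1-i}(BG)\to
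H^n_c((Y\backslash F)/G)~.$$
Define a functional on $H^m_c(F)$ by
$\epsilon(x)=\langle\delta(x\otimes w),[(Y\backslash F)/G]\rangle$.

Let $\omega$ generate $H^m_c(\R^m)$, and let $(P,\Phi)$ be a thickening of
$\varphi$. The class $\Phi^*\omega\cdot w$ is defined on all of $P$. Its
restriction to $O\sqcup\pa P$ is therefore killed by the connecting map of the
pair $(P,O\sqcup\pa P)$. So, with signs depending only on the dimensions,
$$\epsilon(h(\varphi))~=~\pm\langle\Phi^*\omega\cdot w,[\pa P/G]\rangle~=~
\pm\langle w,[N/G]\rangle~.$$

It remains to prove that $\epsilon\neq0$. Choose connected invariant open
neighborhoods $U_0\subset U_1\subset\dots\subset U_n$ of a point of $F$ such that
each inclusion factors through an open copy of $\R^n$. Take $U_n$ so small that
$H^i_c(U_n\cap F)\to H^i_c(F)$ is zero for $i\neq m$.

Let $\gamma\in H^n_c((U_0\backslash F)/G)$ be the class dual to a point. Its
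image in $H^n_c(U_0)$ is $p$ times a generator, and so is zero. The image of
$\gamma$ in $H^n_{c,G}(U_0)$ thus has filtration $\geq1$ in the spectral sequence
with $E_2^{a,b}=H^a(G;H^b_c(U_0))$. Each inclusion $U_r\subset U_{r+1}$ is zero
on $H^b_c$ for $b<n$, so it raises this filtration by one. Hence $\gamma$ dies in
$H^n_{c,G}(U_n)$, and its image in $H^n_c((U_n\backslash F)/G)$ is the coboundary
of a class in $H^{n-1}_{c,G}(U_n\cap F)$. By the choice of $U_n$, the image of
that class in $H^{n-1}_{c,G}(F)$ has the form $x\otimes w$. Then
$\epsilon(x)=1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}}:
Consider the Atiyah--Hirzebruch spectral sequence for the stable cohomotopy of
the finite-dimensional compactum $F^+$. The kernel of $h$ is filtered by
subquotients of finitely many groups $H^{m+r}_c(F;\pi^s_r)$ with $r\geq1$. It is
therefore a torsion group, and $\lambda$ vanishes on it.

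The differentials leaving $H^m_c(F;\Z)$ land in subquotients of finitely many
groups $H^{m+r+1}_c(F;\pi^s_r)$ with $r\geq1$. These have no $p$-primary part,
since $H^i_c(F;\F_p)=0$ for $i>m$. So there is an integer $d$ prime to $p$ with
$d\,H^m_c(F;\Z)\subset\operatorname{im}(h)$. Define a homomorphism
$$\nu'~:~H^m_c(F;\Z)\to\frac1{Tc}\Z[\zeta]~;\quad
x\mapsto\frac{(\zeta-1)^k}{c}\,\lambda(\varphi)\qquad(h(\varphi)=dx)~.$$
By (b), the number $(\zeta-1)^k/c$ has positive valuation. Propositions
\ref{lambda} and \ref{pole} and Lemma \ref{link} now show that $\nu'(x)$ lies in
$\Z_{(p)}[\zeta]$, and that its residue is a fixed unit times
$\langle x,[F]\rangle$.

Multiplying $\nu'$ by a suitable integer prime to $p$, we obtain a homomorphism
to $\Z[\zeta]$ with residue exactly $\langle x,[F]\rangle$. Let $\nu$ be its
composite with the additive map $\Z[\zeta]\to\Z$ which sends each of
$1,\zeta,\dots,\zeta^{p-2}$ to $1$. Every other fundamental class is a unit
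multiple of $[F]$, so the first assertion follows.

For the equivalent formulation, choose a splitting of the complex
$R\Gamma_c(F;\Z)$ as the sum of its cohomology groups. It gives decompositions
$$H^{BM}_m(F;R)~\cong~\Hom(H^m_c(F;\Z),R)\oplus\Ext(H^{m+1}_c(F;\Z),R)$$
for $R=\Z$ and $R=\F_p$, compatible with reduction. Reduction is onto on the
$\Ext$ summand. So $[F]$ lifts if and only if its $\Hom$ component lifts. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{full}}:
Choose an orientable invariant open neighborhood of a point of $F$ in the ambient
manifold, and let $U\subset F$ be a component of its fixed set. Since
$\dim U\leq m$, we have $H^m_c(U;R)=H^m_c(U;\Z)\otimes R$ for every abelian group
$R$. Taking $R=\F_p$ shows that the homomorphism $\nu$ for $U$ is non-zero. So
$\Z$ is a direct summand of $H^m_c(U;\Z)$, and $H^m_c(U;R)\neq0$ for all
$R\neq0$. The product formula is then Boltyanskii's criterion (see \cite{Dr}).
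\qed

\section{Controlled equivalences of degree $q$}

In this chapter homology has $\F_p$ coefficients. Let $f:M'\to M$ be a map of
closed oriented $3$-manifolds, with $M$ connected and Riemannian, and suppose
that the degree of $f$ is prime to $p$. Poincar\'e duality gives a splitting
$$Rf_*\F_p~=~\F_p\oplus\KK~.$$
For an open set $U\subset M$ put $K_i(U)=\ker(H_i(f^{-1}U)\to H_i(U))$. There are
isomorphisms, natural in $U$,
$$H^{3-i}_c(U;\KK)\cong K_i(U)~,\qquad H^i(U;\KK)\cong\Hom(K_i(U),\F_p)~.$$
Write $U^\epsilon$ for the open $\epsilon$-neighborhood of $U$.

\begin{definition}
The map $f$ is a {\it mod $p$ $\epsilon$-equivalence} if
$K_*(U)\to K_*(U^\epsilon)$ is zero for every open $U\subset M$.
\end{definition}

\begin{lemma}\label{dual}
If $K_i(U)\to K_i(U^\eta)$ is zero for $i=0,1$ and every open $U$, then $f$ is a
mod $p$ $2\eta$-equivalence.
\end{lemma}

\begin{proof}
Taking $U=M$ shows that $H^0(M;\KK)=H^1(M;\KK)=0$. For every $U$ we therefore have
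$$K_3(U)=H^0_c(U;\KK)=0~,\qquad
K_2(U)=H^1_c(U;\KK)\cong H^0(M\backslash U;\KK)~.$$
Let $V$ be the set of points at distance $>\eta$ from $U$. Then
$M\backslash U^{2\eta}\subset V\subset V^\eta\subset M\backslash U$. So
$K_2(U)\to K_2(U^{2\eta})$ factors through $H^0(V^\eta;\KK)\to H^0(V;\KK)$, which
is dual to the zero map.
\end{proof}

Let $q$ be a prime divisor of $p^2+p+1$. Then $q$ is odd, $q\neq p$, and the
order of $p$ modulo $q$ divides $3$. In particular $-1$ is not a power of $p$
modulo $q$. Consider the ring
$$\Lambda~=~\F_p[t]/(t^q-1)$$
with the involution $\overline t=t^{-1}$. It is a product of fields, and the only
factor fixed by the involution is the one in which $t=1$. So there are orthogonal
idempotents with
$$1~=~e_0+e+\overline e~,$$
where $e_0$ belongs to the trivial representation. The element $1-t$ is
invertible in $(e+\overline e)\Lambda$.

The point of this choice is that a Hermitian matrix over $\Lambda$ has an
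arbitrary $e$-component.

\begin{prop}\label{degq}
For every closed connected oriented Riemannian $3$-manifold $M$ and every
$\epsilon>0$ there is a closed connected oriented $3$-manifold $M'$ with a mod
$p$ $\epsilon$-equivalence $f:M'\to M$ of degree $q$.
\end{prop}

\begin{proof}
Fix $\delta>0$, much smaller than the injectivity radius of $M$. The letter $C$
denotes a constant independent of $\delta$, which will be increased finitely many
times. A subset of a space over $M$ is {\it small} if its image has diameter at
most $C\delta$. Two sets are {\it near} if their union is small. A homology is
{\it local} if it lies over the $C\delta$-neighborhood of the image of the cycle
being considered.

\medskip

\noindent{\bf Step I:} A branched cover.

A fine triangulation gives a Heegaard splitting
$$M~=~H_0\cup(\Sigma\times[0,1])\cup H_1$$
with small vertical segments, in which each handlebody is cut by disjoint small
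discs into small balls. Choose a trivial link $L$ with small components which
miss the discs. Each component is to consist of two vertical segments and a
boundary-parallel arc in each handlebody, and every ball is to contain an arc.
Adding small discs if necessary, we may suppose that every ball contains exactly
one arc, which is unknotted.

Let $I$ and $J$ index the discs in $H_0$ and $H_1$ respectively. The two
handlebodies have the same genus, and each has as many balls as $L$ has
components. Hence $|I|=|J|$.

Let $\widetilde M\to M$ be the $q$-fold cyclic cover branched along $L$, in which
each meridian acts as $t$. Each ball is covered by a single ball, and each disc
by $q$ discs. Write $S\times[0,1]$ for the inverse image of $\Sigma\times[0,1]$.
Choose one lift of each disc, and let $\alpha_i$ ($i\in I$) and $\beta_j$
($j\in J$) be the boundaries, regarded as curves in $S$. For $1$-cycles in $S$ put
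$$\langle x,y\rangle~=~\sum_l(x\cdot t^ly)\,t^l\in\Lambda~.$$
This is $\Lambda$-linear in $x$ and conjugate linear in $y$.

For each $i\in I$ choose a small arc in $\Sigma$ which joins branch points on the
two balls adjacent to the $i$th disc, crosses that disc once, and crosses no
other disc of $H_0$. The difference of a lift of this arc and its translate by
$t$ is a small cycle $x_i$. We have $\langle x_i,\alpha_{i'}\rangle=0$ for
$i'\neq i$, while $\langle x_i,\alpha_i\rangle$ is a unit multiple of $1-t$.
Define small cycles $y_j$, dual to the $\beta_j$, in the same way.

\begin{itemize}
\item[($*$)] For every cycle $z$ in $S$, the cycle $(e+\overline e)z$ is locally
homologous to a $\Lambda$-combination of the $x_i$ and $\alpha_i$, and also to
one of the $y_j$ and $\beta_j$.
\end{itemize}
Indeed, subtracting multiples of the nearby $x_i$ makes the intersection numbers
with all the $t^l\alpha_i$ vanish. The cycle can then be moved off these curves.
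They cut $S$ into small planar surfaces, whose first homology is generated by
boundary curves. The second assertion is proved in the same way.

\medskip

\noindent{\bf Step II:} A framed link.

Choose a bijection $J\to I$. Join each $\beta_j$ to the corresponding $\alpha_i$
by a chain of auxiliary points whose images in $M$ are at successive distances
$<\delta$. Let $R$ index all the auxiliary points. Moving one step along each
chain defines a bijection
$$\tau~:~J\sqcup R\to I\sqcup R$$
which takes each index to one located near it.

For each $a\in I\sqcup J\sqcup R$ choose a small framed knot
$c_a\subset S\times(0,1)$, near the location of $a$ and missing the branch set.
We require all the knots $t^lc_a$ to be disjoint, and the projections to $S$ to
be locally homologous to
$$c_i\sim e\,x_i~,\qquad c_j\sim\overline e\,y_j~,\qquad c_r\sim0
\qquad(i\in I,~j\in J,~r\in R)~.$$
This is possible by band sums and general position. Here we use that branch
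points are $C\delta$-dense, so that all the translates of a small set lie in one
small connected subsurface.

Let $\mu_a$ and $\ell_a$ be the meridian and the framing longitude of $c_a$. Put
$$\kappa_{ab}~=~\sum_l\operatorname{lk}(\ell_a,t^lc_b)\,t^l\in\Lambda~,$$
where $\operatorname{lk}$ counts with signs the crossings of the first curve over
the second. Each crossing is either an overcrossing or an undercrossing, so
\begin{equation}\label{skew}
\kappa_{ab}-\overline{\kappa_{ba}}~=~\langle c_a,c_b\rangle~.
\end{equation}

Suppose that $c_a$ and $c_b$ are near. We may clasp $c_a$ with $t^lc_b$ along a
small arc, and do the same to all the translates. This adds $\pm t^l$ to
$\kappa_{ab}$ and $\pm t^{-l}$ to $\kappa_{ba}$, and changes no homology class.
Changing a framing adds an integer to $\kappa_{aa}$. By these moves we can add to
$\kappa$ any Hermitian matrix over $\Lambda$ which is supported on near pairs,
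and the knots remain small. The matrix $e_0\kappa$ is symmetric by (\ref{skew}).
So we can arrange that
\begin{equation}\label{matrix}
e_0\kappa_{ab}=\begin{cases}e_0&\text{if $a=b$}\\0&\text{otherwise,}\end{cases}
\qquad
e\,\kappa_{ab}=\begin{cases}e&\text{if $a\in J\sqcup R$ and $b=\tau(a)$}\\
0&\text{otherwise.}\end{cases}
\end{equation}

\medskip

\noindent{\bf Step III:} Surgery.

Let $M'$ be the result of equivariant surgery on all the $t^lc_a$. The branched
covering map on the link exterior extends invariantly over the new solid tori,
each being sent into a small convex ball. The resulting map $f:M'\to M$ still has
degree $q$, since the old and new solid tori for each knot map into one such ball.

Every point of $M'$ is joined by a small path to one of the invariant balls over
$H_0$, and adjacent balls are joined through the discs. Hence
$K_0(U)\to K_0(U^{C\delta})$ is zero. In particular $M'$ is connected.

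\medskip

\noindent{\bf Step IV:} The first homology.

For a cycle $z$ in $S$ let $z^0$ and $z^1$ be its copies in $S\times0$ and
$S\times1$. When a curve is pushed down to $S\times0$, it picks up one meridian
for each strand which it crosses. With suitable orientations of the meridians,
the following local homologies therefore hold in $M'$:
\begin{equation}\label{rel}
\begin{gathered}
z^1\sim z^0+\sum_b\langle z,c_b\rangle\mu_b~,\qquad
0\sim\ell_a\sim c_a^0+\sum_b\kappa_{ab}\mu_b~,\\
\alpha_i^0\sim0~,\qquad\beta_j^1\sim0~.
\end{gathered}
\end{equation}
We claim that every $\mu_a$ and every $(e+\overline e)x_i^0$ is locally
null-homologous. We treat the three components separately.

\smallskip

{\it The $e_0$-component.} Since $e_0c_a\sim0$, the relation for $\ell_a$ and
(\ref{matrix}) give $e_0\mu_a\sim0$.

\smallskip

{\it The $e$-component.} The relation for $\ell_i$ with $i\in I$ gives
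$e\,x_i^0\sim0$. By ($*$) it follows that $e\,z^0\sim0$ for every $z$. The
relations for $\ell_a$ with $a\in J\sqcup R$ give $e\mu_b\sim0$ for
$b\in I\sqcup R$. Finally $e\langle z,c_b\rangle$ vanishes unless $b\in J$, when
it equals $e\langle z,y_b\rangle$. So $e\beta_j^1\sim0$ gives
$e\langle\beta_j,y_j\rangle\mu_j\sim0$, and hence $e\mu_j\sim0$.

\smallskip

{\it The $\overline e$-component.} Here $\overline e\langle z,c_b\rangle$
vanishes unless $b\in I$, when it equals $\overline e\langle z,x_b\rangle$. By
(\ref{skew}),
$$\overline e\,\kappa_{ab}~=~\overline{e\,\kappa_{ba}}+
\langle\overline e\,c_a,c_b\rangle~.$$
For $a\in I\sqcup R$ we have $\overline e\,c_a\sim0$, so the relation for
$\ell_a$ gives $\overline e\mu_{\tau^{-1}(a)}\sim0$. This disposes of
$\overline e\mu_b$ for $b\in J\sqcup R$. An index $j\in J$ is not in the image of
$\tau$, so the relation for $\ell_j$ reads
$$0~\sim~\overline e\,y_j^0+\sum_b\overline e\langle y_j,c_b\rangle\mu_b~\sim~
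\overline e\,y_j^1~.$$
Also $\beta_j^1\sim0$, so ($*$) shows that $\overline e\,z^1\sim0$ for every $z$.
Taking $z=\alpha_i$ in (\ref{rel}) gives
$\overline e\langle\alpha_i,x_i\rangle\mu_i\sim0$, and hence
$\overline e\mu_i\sim0$. Taking $z=x_i$ then gives $\overline e\,x_i^0\sim0$.

\smallskip

The argument substitutes one family of relations into another only a bounded
number of times, so all these homologies are local. This proves the claim.

Now take a cycle representing an element of $K_1(U)$. Push it out of the surgery
solid tori and the two handlebodies, and then down to $S\times0$. By the claim it
is locally homologous to some $z^0$, and $(e+\overline e)z^0\sim0$ by ($*$).

The image of $z$ bounds in $U^{C\delta}$. By the Mayer--Vietoris sequence of the
Heegaard splitting, this image is homologous in $\Sigma$, over a neighborhood
$U^{C\delta}$, to a combination of boundaries of discs. The covering map induces
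an isomorphism from the $e_0$-component of the homology of an inverse image in
$S$ to the homology of the corresponding open subset of $\Sigma$. So $e_0z$ is
homologous over $U^{C\delta}$ to a combination of the $e_0\alpha_i$ and
$e_0\beta_j$. By (\ref{rel}) and the claim, $\alpha_i^0\sim0$ and
$\beta_j^0\sim\beta_j^1\sim0$. Thus $K_1(U)\to K_1(U^{C\delta})$ is zero.

Choose $\delta$ with $2C\delta<\epsilon$, and apply Lemma \ref{dual}.
\end{proof}

\section{Homology manifolds which are not fixed sets}

\noindent{\bf Proof of Theorem \ref{B}}:
Start with $M_1=S^3$. Having constructed $M_i$, give it a Riemannian metric and
choose $\epsilon_i<1/i$ such that\,:
\begin{itemize}
\item[(a)] $2\epsilon_i$ is less than the injectivity radius of $M_i$;
\item[(b)] for each $l<i$, the map $M_i\to M_l$ takes sets of diameter
$\leq4\epsilon_i$ to sets of diameter $<\min(\epsilon_l,1/i)$.
\end{itemize}
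By Proposition \ref{degq} there is a mod $p$ $\epsilon_i$-equivalence
$f_i:M_{i+1}\to M_i$ of degree $q$. Let $\KK_i$ be the associated summand of
$R(f_i)_*\F_p$, and put
$$X~=~\varprojlim M_i~,$$
with projections $\pi_i:X\to M_i$. This is a compact metrizable space of covering
dimension at most $3$. By continuity of cohomology,
$$H^*(X;\F_p)\cong H^*(S^3;\F_p)~,\qquad H^3(X;\Z)\cong\Z[1/q]~.$$
In particular the dimension is exactly $3$.

\medskip

We check that $X$ is a mod $p$ homology manifold. For $V\subset M_i$ open and
$j\geq i$, let $V_j$ be its inverse image in $M_j$. Then
$$H^*_c(\pi_i^{-1}V;\F_p)~=~H^*_c(V;\F_p)\oplus
\bigoplus_{j\geq i}H^*_c(V_j;\KK_j)~,$$
naturally in $V$. By (b) we have
$(V_j)^{\epsilon_j}\subset(V^{\epsilon_i})_j$. So every summand except the first
dies when $V$ is enlarged to $V^{\epsilon_i}$.

Given $x\in X$, let $W_i\subset W'_i$ be the inverse images in $X$ of the open
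balls of radii $\epsilon_i$ and $2\epsilon_i$ about $\pi_i(x)$. The $W'_i$ form a
neighborhood basis at $x$, by (b). By (a) and the decomposition above, the image
of $H^*_c(W_i;\F_p)\to H^*_c(W'_i;\F_p)$ is a line in degree $3$, and this line
maps isomorphically to $H^3(X;\F_p)$. Thus the definition is satisfied with $U=X$
and ${\mathcal O}=H^3(X;\F_p)$.

\medskip

Now let $U\subset X$ be open and $\xi\in H^3_c(U;\Z)$. By continuity, $\xi$ comes
from $H^3_c(V;\Z)$ for some open $V\subset M_i$ with
$\pi_i^{-1}(\overline V)\subset U$. By (b) and compactness we may increase $i$ so
that $\pi_i^{-1}(V^{2\epsilon_i})\subset U$. Then $\xi$ is a sum of pullbacks of
generators of groups $H^3_c(D;\Z)$, where $D$ is a ball of radius $\epsilon_i$
with center in $V$.

Since $K_0(D)\to K_0(D^{\epsilon_i})$ is zero, $f_i^{-1}(D)$ lies in a single
component of $f_i^{-1}(D^{\epsilon_i})$. As $f_i$ has degree $q$, the generator
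pulls back to $q$ times a generator of the top cohomology of that component. So
$\xi$ is divisible by $q$ in $H^3_c(U;\Z)$. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{C}}:
Let $x\in X$, and put
$$X^m~=~(X\backslash\{x\})\times\R^{m-3}~.$$
This is an orientable mod $p$ homology $m$-manifold. Its compactly supported mod
$p$ cohomology is that of $\R^m$, so it is mod $p$ acyclic by Poincar\'e duality.
An embedding $X\to S^7$ gives a proper embedding $X^m\to\R^{m+4}$.

Suppose that a non-empty open subset of $X^m$ is homeomorphic to an open subset
of a fixed set. Pass to an orientable invariant open subset of the ambient
manifold, and delete a closed subset of the fixed set. We obtain an action on an
orientable manifold with fixed set
$$F~\cong~U\times\R^{m-3}~,$$
where $U\subset X$ is open, connected and non-empty.

Since $\dim F=m$, the map $H^m_c(F;\Z)\to H^m_c(F;\F_p)\cong\F_p$ is onto. The
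homomorphism $\nu$ of Theorem \ref{A} is therefore non-zero. But
$H^m_c(F;\Z)\cong H^3_c(U;\Z)$ is $q$-divisible, so every homomorphism from it to
$\Z$ is zero. This is a contradiction. \qed

\begin{remark}
The space $X$ is the fixed set of the rotation of the mod $p$ homology manifold
$X\times\C$. So Theorem \ref{A} fails for actions on mod $p$ homology manifolds,
which is the natural setting of Smith theory. Its proof has to use the ambient
manifold in characteristic zero.
\end{remark}

\end{document}
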